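\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}

\title{Stability of Degenerate Equilibria in Bi-Hamiltonian Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

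\begin{document}
\maketitle

\begin{abstract}
A theorem of Izosimov derives nonlinear stability of an equilibrium of a bi-Hamiltonian system from the linear part of the Poisson pencil. It requires the pencil to be diagonalizable, to have maximal rank, and to have compact linearizations. Can the linear part still guarantee stability at degenerate equilibria, where no first integral has a definite Hessian?

We show that it can. Our criterion allows Jordan blocks of any size and points of non-maximal rank. Compactness is replaced by the weaker condition that a certain orbit contains no straight line. The criterion comes with a H\"older estimate, uniform in time. At points of maximal rank the exponent is $1/k$, where $2k$ is the size of the largest Jordan block, and for every $k$ this exponent is attained. We apply the result to polynomial Lax equations over real semisimple Lie algebras and to the multidimensional rigid body.
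\end{abstract}

\section{Introduction}

A trajectory of a bi-Hamiltonian system is confined to symplectic leaves of infinitely many Poisson brackets at once. For this reason much of the dynamics can be read off from the brackets alone. This point of view goes back to Bolsinov \cite{Bol} and was developed in \cite{BO,SBS}. Izosimov \cite{JGP} used it to obtain an algebraic criterion for Lyapunov stability (Theorem \ref{old} below).

That criterion assumes that the pencil is diagonalizable and of maximal rank at the equilibrium. In \cite{MBR} the technique was extended to a class of points of lower rank, but non-diagonalizable points remained excluded. Such points occur on the boundary of stability regions, for example at a Hamiltonian Hopf bifurcation. There stability depends on terms of order four, and is delicate already for two degrees of freedom \cite{LM}. Some non-diagonalizable equilibria were treated in \cite{AS} by algebraic geometry. The theorem of \cite{AS} needs a Lax matrix with a Hermitian symmetry, whose spectral curve has components meeting with multiplicity at most two.

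In this paper we prove a criterion which needs neither diagonalizability, nor maximal rank, nor a Lax representation. Apart from the generic rank of the pencil, it involves only the first jet of the pencil at the equilibrium. It contains the theorem of \cite{JGP}, and is strictly more general even at diagonalizable points of maximal rank. It also bounds the distance which a perturbed trajectory can travel, and it extends to compact invariant manifolds. The conditions are sufficient; we do not claim that they are necessary in general.

The proof shows that the symplectic leaves of the generic brackets have no common curve through the equilibrium. To see this, we treat the parameter of the pencil as a new variable and perform a sequence of blow-ups at each point of the spectrum.

\section{Limits of the Arnold method}

The Arnold (Energy-Casimir) method looks for a first integral whose restriction to a generic symplectic leaf has a non-degenerate extremum at the equilibrium $x$. Its bi-Hamiltonian form is as follows. The terms are recalled in Section \ref{defs}.

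\begin{theorem}[Izosimov \cite{JGP}]\label{old}
Let $x$ be a regular equilibrium of a system which is bi-Hamiltonian with respect to a pencil $\Pi$. Suppose that $\rank\Pi(x)=\rank\Pi$, that $\Pi$ is diagonalizable at $x$, and that every $\lambda$ in the spectrum is real and has a compact $\lambda$-linearization. Then $x$ is Lyapunov stable.
\end{theorem}

Whenever the Arnold method applies, adding a suitable Casimir function gives an integral with a non-degenerate extremum on the whole phase space. Hence nearby trajectories satisfy
\begin{equation}\label{lip}
|z(t)-x|\le c\,|z(0)-x|\quad\text{for all }t.
\end{equation}
The theorem below covers stable equilibria for which (\ref{lip}) is false (Example \ref{sharp}). No choice of integrals brings these within reach of the Arnold method.

\section{Definitions}\label{defs}

Manifolds are finite-dimensional, and all objects are $C^\infty$. The notions of spectrum, regularity, diagonalizability, linearization and compact pencil are those of \cite{SBS,JGP}.

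\subsection{Pencils and bi-Hamiltonian vector fields.}

Let $\Pi=\{P_\lambda=P_0-\lambda P_\infty\}$ be the pencil spanned by two compatible Poisson brackets on a manifold $\mathcal M$. The value $\lambda=\infty$ counts as real. We call a vector field \emph{bi-Hamiltonian} if it is Hamiltonian with respect to $P_\lambda$ for all real $\lambda$ with at most finitely many exceptions. For example, if $\phi$ is a Casimir function of $P_\beta$, then $P_\infty\dd\phi$ is bi-Hamiltonian, because
\begin{equation}\label{rec}
P_\alpha\dd\phi=(\beta-\alpha)P_\infty\dd\phi .
\end{equation}

\subsection{Rank, spectrum and Jordan blocks.}

Put $\rank\Pi(x)=\max_\lambda\rank P_\lambda(x)$ and $\rank\Pi=\max_x\rank\Pi(x)$. In local statements $\mathcal M$ may be replaced by any neighbourhood of $x$. The point $x$ has \emph{maximal rank} if $\rank\Pi(x)=\rank\Pi$. The \emph{spectrum} $\Lambda=\Lambda(x)$ consists of those $\lambda\in\mathbb C\cup\{\infty\}$ for which $\rank P_\lambda(x)<\rank\Pi(x)$.

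By the Jordan-Kronecker theorem \cite{Th}, the cotangent space at $x$ is a direct sum of blocks which are pairwise orthogonal for all forms $P_\lambda(x)$. On the sum of the Jordan blocks, $P_\lambda(x)$ is non-degenerate exactly when $\lambda\notin\Lambda$. A Jordan block of size $2k$ with eigenvalue $\lambda_0$ has two elementary divisors $(\lambda-\lambda_0)^k$. A Kronecker block has a basis $e_1,\dots,e_r,f_0,\dots,f_r$ whose only non-zero pairings are
\begin{equation}\label{kron}
P_0(e_i,f_{i-1})=P_\infty(e_i,f_i)=1 .
\end{equation}

\begin{definition}
The \emph{height} $k(x)$ is half the size of the largest Jordan block of the complexified pencil at $x$. If $\Lambda$ is empty, we put $k(x)=1$. The pencil is \emph{diagonalizable} at $x$ if $k(x)=1$.
\end{definition}

With $\alpha$ running over real values outside $\Lambda$, put
\[
K_\lambda=\lim_{\alpha\to\lambda}\Ker P_\alpha(x),\qquad W=\sum_\alpha\Ker P_\alpha(x),\qquad T(x)=P_\infty(W).
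\]
The space $W$ is spanned by the vectors $f_i$ of all Kronecker blocks, and any infinite set of values $\alpha$ gives the same sum. The space $T(x)$ is the annihilator of $W$ and of the Jordan blocks. The point $x$ is \emph{regular} if $\Ker P_\alpha(x)$ is the same for all $\alpha\notin\Lambda$, or equivalently if $T(x)=0$. In that case each $K_\lambda$ is the common kernel $K$.

\subsection{Linearization.}

The linear part of $P_\lambda$ makes $\g_\lambda=\Ker P_\lambda(x)$ a Lie algebra. Any other form of the pencil restricts to a $2$-cocycle $A_\lambda$ on $\g_\lambda$, unique up to a non-zero factor. The pair $(\g_\lambda,A_\lambda)$ is the \emph{$\lambda$-linearization} of $\Pi$ at $x$. The subalgebra $\Ker A_\lambda$ contains $K_\lambda$, with equality if and only if all Jordan blocks with eigenvalue $\lambda$ have size $2$. In particular, $A_\alpha=0$ for $\alpha\notin\Lambda$.

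A Lie algebra $\mathfrak k$ is \emph{compact} if it is the direct sum of an abelian and a compact semisimple algebra, either of which may be zero. Its \emph{rank} is the dimension of a maximal abelian subalgebra $\ft$. We shall often use that
\begin{equation}\label{cpt}
\mathfrak k=\ft+[\mathfrak k,\mathfrak k],\qquad [\mathfrak k,\mathfrak k]\text{ is compact semisimple.}
\end{equation}

\subsection{Anisotropic linear pencils.}

A $2$-cocycle $A$ on a real Lie algebra $\g$ defines a \emph{linear pencil} on $\g^*$, spanned by $A$ and the Lie-Poisson bracket. It contains the \emph{affine bracket}
\[
\{\xi,\eta\}(w)=w([\xi,\eta])+A(\xi,\eta),\qquad w\in\g^* .
\]
Let $O(\g,A)$ be the germ at the origin of the symplectic leaf of this bracket. It is an analytic submanifold.

\begin{definition}
The pair $(\g,A)$ is \emph{anisotropic} if $O(\g,A)$ contains no germ of a straight line through the origin.
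\end{definition}

Rescaling $A$ or the commutator only dilates the leaf, so the condition makes sense for $\lambda$-linearizations. For the same reason, a line in $O(\g,A)$ lies in a leaf of every bracket of the linear pencil other than the two generators. So if a linear pencil is not anisotropic, the Casimir functions of these brackets cannot yield a Lyapunov function.

For $\nu\in\Ker A$ the form $A^\nu(\xi,\eta)=A([\nu,\xi],\eta)$ is symmetric and descends to $\g/\Ker A$. The pair $(\g,A)$ is \emph{compact} if $A^\nu$ is positive-definite there for some $\nu$ in the centre of $\Ker A$.

\begin{proposition}\label{test}
If the quadratic forms $A^\nu$, $\nu\in\Ker A$, have no common non-trivial zero on $\g/\Ker A$, then $(\g,A)$ is anisotropic. In particular, compact pairs are anisotropic.
\end{proposition}

\begin{proof}
Let $\tau\ell\in O(\g,A)$ for small $\tau$, where $\ell\ne0$. Since $\ell$ is tangent to the leaf, there is a smooth curve $\xi(\tau)\in\g$ with
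\[
\ell(\eta)=A(\xi(\tau),\eta)+\tau\,\ell([\xi(\tau),\eta])\quad\text{for all }\eta\in\g .
\]
Thus $\ell=A(\xi_0,\cdot)$ for $\xi_0=\xi(0)$, and $\xi_0\notin\Ker A$. Take $\eta=\nu\in\Ker A$ and differentiate at $\tau=0$. This gives $0=\ell([\xi_0,\nu])=A^\nu(\xi_0,\xi_0)$.
\end{proof}

\begin{example}\label{hopf}
Let $\g=\mathfrak{su}(2)\ltimes\mathbb C^2$. Let $A$ be the direct sum of the form $\langle a,[\cdot,\cdot]\rangle$ on $\mathfrak{su}(2)$, $a\neq0$, and the standard symplectic form on $\mathbb C^2$. Then $\Ker A=\R a$ and $A^a$ is indefinite on $\mathbb C^2$, so the pair is not compact. In coordinates $(y,z)\in\R^3\times\mathbb C^2$ the affine bracket has the Casimir function $|a+y-\mu(z)|^2$. Here $\mu$ is the quadratic momentum map, which vanishes only at $z=0$. The polynomial $|a+\tau y-\tau^2\mu(z)|^2$ is constant in $\tau$ only for $(y,z)=0$, so the pair is anisotropic. The origin of this linear pencil satisfies all assumptions of Theorem \ref{old} except compactness.
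\end{example}

\section{Stability theorem}

\begin{theorem}[Stability theorem]\label{main}
Let $v$ be bi-Hamiltonian with respect to $\Pi$, and let $x$ be a regular point. Assume that
\begin{enumerate}
\item for some real $\alpha\notin\Lambda$, the Lie algebra $\g_\alpha$ is compact of rank $\corank\Pi$;
\item every $\lambda\in\Lambda$ is real, and $(\g_\lambda,A_\lambda)$ is anisotropic;
\item for every $\lambda\in\Lambda$ there is a compact semisimple subalgebra $\s_\lambda\subset\g_\lambda$ such that $\Ker A_\lambda=K_\lambda+\s_\lambda$.
\end{enumerate}
Then $x$ is a Lyapunov stable equilibrium of $v$. More precisely, there are $c>0$ and an integer $N\geq 1$ such that all trajectories starting close to $x$ satisfy
\begin{equation}\label{holder}
|z(t)-x|\le c\,|z(0)-x|^{1/N}\quad\text{for all }t\in\R .
\end{equation}
If $x$ has maximal rank, the exponent $1/N$ can be replaced by $1/k(x)$.
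\end{theorem}

The proof is in Section \ref{proof}. The sum in Condition 3 need not be direct.

\begin{remark}
Each condition weakens one assumption of Theorem \ref{old}. At a point of maximal rank, $\g_\alpha$ is abelian of dimension $\corank\Pi$, which gives Condition 1. Compactness gives Condition 2 by Proposition \ref{test}. Diagonalizability is Condition 3 with $\s_\lambda=0$.
\end{remark}

\begin{remark}\label{easy}
If $\lambda$ is real and $\g_\lambda$ itself is the sum of $K_\lambda$ and a compact semisimple subalgebra, then Conditions 2 and 3 hold at $\lambda$, whatever the Jordan blocks are. This follows from Lemma \ref{levi}.
\end{remark}

\begin{remark}
None of the three conditions can be omitted. For Condition 1, take $P_0=0$, the Lie-Poisson bracket of $\mathfrak{sl}(2,\R)$ as $P_\infty$, the point $x=0$, and a hyperbolic linear Hamiltonian. For Condition 2, take the rotation of the Euler top about its middle axis. For Condition 3, see Example \ref{unst}.
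\end{remark}

At a non-regular point the fields $P_\infty\dd\phi$ from (\ref{rec}) need not vanish, and the natural question is the stability of their orbit. Such orbits include periodic trajectories and lower-dimensional tori. For diagonalizable pencils, the possibility of an extension of this kind is mentioned in \cite{JGP}.

\begin{theorem}\label{tori}
Let $Y$ be a compact connected submanifold consisting of points of maximal rank, whose tangent space at each $y\in Y$ is $T(y)$. Suppose that Conditions 2 and 3 hold at one point $x\in Y$. Suppose also that, for infinitely many real $\alpha$, the bracket $P_\alpha$ has $\corank\Pi$ Casimir functions defined near $Y$ and independent at $x$. Then, for any bi-Hamiltonian field, trajectories starting close to $Y$ satisfy
\[
\dist(z(t),Y)\le c\,\dist(z(0),Y)^{1/k(x)}\quad\text{for all }t\in\R .
\]
\end{theorem}

\section{Polynomial Lax equations}

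\subsection{The equations and the bi-Hamiltonian structure.}

Let $\q$ be a real semisimple Lie algebra with Killing form $\langle\,,\rangle$. Fix $a\in\q$ and $d\ge2$. On the space of polynomials $L(\mu)=a\mu^d+L_{d-1}\mu^{d-1}+\dots+L_0$ with $L_j\in\q$, consider the equation
\begin{equation}\label{lax}
\dot L(\mu)=[L(\mu),\,a\mu+L_{d-1}] .
\end{equation}
For $\q=\so(3)$ and $d=2$ this is a form of the Lagrange top. Every polynomial $\varphi$ of degree at most $d$ defines a bracket (cf.\ \cite{RS})
\begin{equation}\label{bez}
\{\langle L(\mu),\xi\rangle,\langle L(\mu'),\eta\rangle\}=\Big\langle\frac{\varphi(\mu)L(\mu')-\varphi(\mu')L(\mu)}{\mu-\mu'},[\xi,\eta]\Big\rangle .
\end{equation}
If $\varphi$ has $d$ distinct real roots, the values of $L$ at these roots identify (\ref{bez}) with a product of $d$ rescaled Lie-Poisson brackets. Such $\varphi$ form an open set. Hence (\ref{bez}) is Poisson, with corank at least $d\rank\q$, for all $\varphi$.

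Let $P_\lambda$ correspond to $\varphi=\mu-\lambda$, and $P_\infty$ to $\varphi=1$. Then $\phi_\beta=\frac12\langle L(\beta),L(\beta)\rangle$ is a Casimir function of $P_\beta$. Up to sign, (\ref{lax}) is the coefficient of $\beta^{d-2}$ in $P_\infty\dd\phi_\beta$. It is therefore a finite linear combination of such fields, and is bi-Hamiltonian.

\subsection{Stability of equilibria.}

Suppose that $a$ is a regular element of a compact Cartan subalgebra $\ft\subset\q$. Write the roots as $\mathrm i\rho$ with $\rho\in\ft^*$. Put $\epsilon_\rho=1$ if the Killing form is negative on the real root plane $\q_\rho$ (a compact root), and $\epsilon_\rho=-1$ otherwise. Every $L^0$ with coefficients in $\ft$ is an equilibrium. Let $p_\rho(\mu)=\rho(L^0(\mu))$.

\begin{theorem}\label{laxthm}
Assume that
\begin{enumerate}
\item all zeros of the polynomials $p_\rho$ are real;
\item multiple zeros occur only for compact roots;
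\item for each $\lambda\in\R$ there is $\nu\in\ft$ such that $\epsilon_\rho\,p_\rho'(\lambda)\,\rho(\nu)>0$ whenever $\lambda$ is a simple zero of $p_\rho$.
\end{enumerate}
Then $L^0$ is stable with H\"older exponent $1/k$, where $k$ is the largest multiplicity of a zero. If $\q$ is compact, the first assumption alone is necessary and sufficient for stability.
\end{theorem}

\begin{proof}
At $L^0$, the differentials of the $\ft$-components of $L_0,\dots,L_{d-1}$ span a space $K$ which lies in the kernel of every bracket. The remaining part of (\ref{bez}) pairs opposite complex root spaces by a multiple of the Bezout matrix of $\varphi$ and $p_\rho$. For $\varphi=1$ this matrix is invertible. For $\varphi=\mu-\lambda$ it has corank at most one, and its determinant is a non-zero multiple of $p_\rho(\lambda)$. So $L^0$ is regular and of maximal rank, $\Lambda$ is the set of zeros of the $p_\rho$, and the height is $k$.

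Let $\lambda\in\Lambda$, and let $\mathfrak c$ be the centralizer of $L^0(\lambda)$. By (\ref{bez}), the map $\xi\mapsto\dd\langle L(\lambda),\xi\rangle$ embeds $\mathfrak c$ into $\g_\lambda$ as a subalgebra. We have $\g_\lambda=K+\mathfrak c$, and on $\mathfrak c$
\[
A_\lambda(\xi,\eta)=-\langle b,[\xi,\eta]\rangle,\qquad b=(L^0)'(\lambda).
\]
Hence $\Ker A_\lambda=K+\mathfrak k$, where $\mathfrak k$ is the centralizer of $b$ in $\mathfrak c$. By the second assumption $\mathfrak k$ is compact. Since $\ft\subset K$, Condition 3 follows from (\ref{cpt}).

The quotient $\g_\lambda/\Ker A_\lambda$ is the sum of those planes $\q_\rho$ for which $\lambda$ is a simple zero of $p_\rho$. They are orthogonal for $A^\nu_\lambda$, and on $\q_\rho$ we have $A^\nu_\lambda(\xi,\xi)=\rho(b)\rho(\nu)\langle\xi,\xi\rangle$. By the third assumption this form is definite. So Proposition \ref{test} gives Condition 2, and Theorem \ref{main} applies.

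For compact $\q$ the second assumption is void, and the third holds with $\nu=b$. Finally, if $p_\rho(\lambda)=0$, the corresponding root component of $L(\lambda)$ is an eigenfunction of the linearized equation (\ref{lax}), with eigenvalue $-\mathrm i\rho(\lambda a+L^0_{d-1})$. A conjugate pair of non-real zeros therefore gives instability.
\end{proof}

\subsection{Sharpness.}

\begin{example}\label{sharp}
Let $\q=\so(3)$, $d=k\geq2$ and $L^0=a\mu^k$. This equilibrium is stable with exponent $1/k$. Equation (\ref{lax}) reads
\[
\dot L_j=[L_{j-1},a]+[L_j,L_{k-1}],\qquad 0\le j<k,\quad L_{-1}=0 .
\]
Consider the solution with initial value $a\mu^k+\xi$, where $[\xi,a]\ne0$. If $L_{k-1}$ vanished identically, the equations would give $L_{k-1}(t)=(-t\,\mathrm{ad}\,a)^{k-1}\xi/(k-1)!$, which is not zero. So $L_{k-1}(t_0)\neq0$ for some $t_0$. The functions $r^{k-j}L_j(rt)$ form a solution for every $r>0$. It starts at distance $r^k|\xi|$ from $L^0$ and reaches distance at least $r|L_{k-1}(t_0)|$. Thus the exponent $1/k$ cannot be improved, and (\ref{lip}) fails.
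\end{example}

\begin{example}\label{unst}
Let $\q=\mathfrak{sl}(2,\R)$ with standard basis $e,f,h$. Take $a=e-f$, $d=2$ and $L^0=a\mu^2$. Here $\Lambda=\{0\}$ and $A_0=0$, so Conditions 1 and 2 hold. But the solution $a\mu^2+h\mu/t+e/t^2$ tends to $L^0$ as $t\to-\infty$, so $L^0$ is unstable.
\end{example}

\section{Multidimensional rigid body}

\subsection{Statement of the result.}

The free rigid body with mass tensor $J>0$ is the system $\dot M=[M,\Omega]$, $M=J\Omega+\Omega J$, on $\so(n)$. Consider a stationary rotation in principal axes. This means that $\R^n=U_0\oplus U_1\oplus\dots\oplus U_l$ is an orthogonal sum of subspaces invariant under $J$ and $M$, where $U_0=\Ker M$ and the other $U_i$ are planes. On $U_i$ we have $M=m_iI$, where $I$ is the rotation through $\pi/2$. The \emph{parabolic diagram} \cite{JGP} consists of the graphs of
\[
\chi_i(\lambda)=m_i^{-2}\det\big((J^2-\lambda)|_{U_i}\big),\qquad i\ge1,
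\]
and of the vertical lines through the eigenvalues of $J^2|_{U_0}$. Two parabolas are tangent at infinity if $\chi_i-\chi_j$ is constant.

\begin{theorem}\label{body}
Suppose that every finite intersection of a parabola with another curve of the diagram is real and lies in the open upper half-plane. Then the rotation satisfies (\ref{holder}). If $\dim U_0\le2$, the exponent can be taken to be $1/2$. If in addition no two parabolas are tangent, even at infinity, it can be taken to be $1$.
\end{theorem}

For $J$ with distinct eigenvalues, Lyapunov stability of these rotations is proved in \cite{AS}. Theorem \ref{body} adds the estimates and allows multiple eigenvalues. It also shows that tangencies, which are excluded in \cite{JGP,MBR}, can be handled by the pencil alone.

\subsection{Verification of the conditions.}

Put $B=J^2-\lambda$. The pencil of \cite{Bol} consists of the Lie-Poisson brackets of the commutators $XBY-YBX$, that is,
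\[
P_\lambda(X,Y)=\tr\,(MXB-BXM)Y,\qquad P_\infty(X,Y)=\tr M(XY-YX).
\]
Its corank is $\lfloor n/2\rfloor$. The system is bi-Hamiltonian, since $[M,\Omega]=MXB-BXM$ for $X=-\mathrm{Re}\,\big((J+\sqrt\lambda)^{-1}\Omega(J+\sqrt\lambda)^{-1}\big)$, which is the gradient of a quadratic function.

Write $X_{ij}$, $M_i$, $B_i$ for the blocks with respect to the subspaces $U_i$. The operator $X\mapsto MXB-BXM$ acts on each block separately. It vanishes on $K=\bigoplus_i\so(U_i)$. It sends $X_{i0}$ to $M_iX_{i0}B_0$, which gives Jordan blocks of size $2$. For distinct $i,j\ge1$ it sends $Z=X_{ij}$ to
\[
M_iZB_j-B_iZM_j=M_i\,(ZB_jM_j^{-1}-M_i^{-1}B_iZ)\,M_j .
\]
The matrix $M_i^{-1}B_i$ has eigenvalues $\pm\sqrt{-\chi_i}$. So the determinant of this map is a non-zero multiple of $(\chi_i-\chi_j)^2$, and its kernel is two-dimensional when $\chi_i=\chi_j>0$. Thus the point is regular with common kernel $K$, and the spectrum is real. Jordan blocks have size at most $4$, and size $4$ occurs only at tangencies. A finite tangency does give a block of size $4$, whose kernel lies in $\Ker A_\lambda$.

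For $\alpha<0$ the algebra $\g_\alpha\simeq\so(U_0)\oplus\R^l$ is compact of rank $\lfloor n/2\rfloor$, which is Condition 1. The rank of the point is maximal if $\dim U_0\le2$. The algebra $\g_\infty$ is the centralizer of $M$. It is compact and has a maximal abelian subalgebra inside $K$, so Remark \ref{easy} applies at $\lambda=\infty$.

Now let $\lambda\in\Lambda$ be finite. If the $i$-th parabola meets another curve over $\lambda$, then $B_i$ is definite, and we put $d_i=1/\chi_i'(\lambda)=-m_i^2/\tr B_i$. For the other indices, including $0$, put $d_i=0$. Choose $\nu\in K$ such that $M\nu=\nu M=D$, where $D$ equals $d_i$ on $U_i$. Let $X\in\g_\lambda$ and $\beta_{ij}=\tr X_{ij}^{\mathrm t}B_iX_{ij}$. Using $MXB=BXM$, we find
\[
A^\nu_\lambda(X,X)=2\tr(BDX^2-BXDX)=-2\sum_{i>j}(d_i-d_j)(\beta_{ij}-\beta_{ji}).
\]
For $j\geq1$, multiply $M_iZB_j=B_iZM_j$ by $Z^{\mathrm t}$ on the left and by $M_j^{-1}$ on the right. Taking traces and using $Z^{\mathrm t}IZ=(\det Z)I$ gives $\beta_{ij}=-m_im_j\chi_j'\det Z$. Hence $\beta_{ji}=\beta_{ij}d_j/d_i$ whenever $X_{ij}\ne0$. This also holds for $j=0$, because $B_0X_{0i}=0$. Therefore
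\[
A^\nu_\lambda(X,X)=-2\sum_{i>j,\ X_{ij}\neq0}(d_i-d_j)^2\,\beta_{ij}/d_i,\qquad\text{where }\beta_{ij}/d_i<0 .
\]
This vanishes only if all non-zero off-diagonal blocks of $X$ correspond to tangencies, and then $X\in\Ker A_\lambda$. Proposition \ref{test} gives Condition 2.

The same formula shows that $\Ker A_\lambda$ is the sum of $K$ and the algebras $\g_\lambda\cap\so(U)$. Here $U$ runs over the sums of planes belonging to maximal sets of parabolas tangent to each other over $\lambda$. These algebras commute with each other. Each is compact, since $B$ is definite on $U$, and has a maximal abelian subalgebra inside $K$. So (\ref{cpt}) gives Condition 3, and Theorem \ref{body} follows from Theorem \ref{main}.

\section{Proof of the stability theorem}\label{proof}

Choose local coordinates $z\in\R^n$ with $x=0$, and write $k=k(x)$. After changing the generators of the pencil, we may assume that $\infty\notin\Lambda$ and that the value $\alpha$ in Condition 1 is finite. Regularity of $x$ is used only in Step 6.

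\subsection{Step 1. Equations of the leaves.}

A skew-symmetric matrix has a non-zero principal minor of order equal to its rank. So we can split the coordinates as $z=(z',z'')$, with $\rank\Pi(x)$ variables $z'$, in such a way that the polynomial $\Delta(\lambda)=\det\big(\{z'_i,z'_j\}_\lambda(0)\big)$ is not zero.

Let $\lambda$ be real with $\Delta(\lambda)\ne0$. There are unique combinations $X_i$ of the $P_\lambda$-Hamiltonian fields of the functions $z'_j$ such that $X_iz'_j=\delta_{ij}$. The map $(a,b)\mapsto\exp(\sum a_iX_i)(0,b)$ is a local diffeomorphism. Write its inverse as $z\mapsto(z',C_\lambda(z))$. The local leaf $O_\lambda$ of $P_\lambda$ through $x$ is given by $C_\lambda=0$. If $x$ has maximal rank, the components of $C_\lambda$ are Casimir functions of $P_\lambda$. The identities
\[
C_\lambda(0,z'')=z'',\qquad\sum z'_i\,X_iC_\lambda=0
\]
determine the Taylor series of $C_\lambda$ by induction on the degree in $z'$. Hence \emph{its Taylor coefficients belong to $\R[\lambda,1/\Delta]$}.

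At a point of lower rank, trajectories could drift away from $O_\lambda$; see \cite{PRW} for a single bracket and \cite{MBR} for pencils. The only role of Condition 1 is to exclude this. We write $f\asymp g$ if each function is bounded by a constant multiple of the other.

\begin{lemma}\label{cas}
Under Condition 1, for every $\beta$ close to $\alpha$ the bracket $P_\beta$ has a Casimir function $h_\beta$ such that $h_\beta\asymp|C_\beta|^2$ near $x$.
\end{lemma}

\begin{proof}
Consider the Poisson structure on $\mathcal M\times\R$ which equals $P_\lambda$ on $\mathcal M\times\{\lambda\}$. Its corank is everywhere at least $\corank\Pi+1$. Since $A_\alpha=0$, its linearization at $(x,\alpha)$ is $\g_\alpha\oplus\R=\s\oplus\mathfrak z$. Here $\s$ is compact semisimple, $\mathfrak z$ is the centre, and $\rank\s+\dim\mathfrak z=\corank\Pi+1$.

Apply the splitting theorem \cite{W}, and then the smooth Levi decomposition \cite[Theorem 1.1]{MZ} with respect to $\s$. This gives transverse coordinates $(m,\zeta)\in\s^*\times\mathfrak z^*$ in which $\{m_i,m_j\}$ is the Lie-Poisson bracket of $\s$ and $\{m_i,\zeta_j\}=0$. Where $m$ is a regular element, the bound on the corank forces $\{\zeta_i,\zeta_j\}=0$. By continuity this holds everywhere, so $|m|^2$ and the $\zeta_j$ are Casimir functions.

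For $\beta$ close to $\alpha$ the ranks at $(x,\beta)$ and $(x,\alpha)$ agree, so $m(x,\beta)=0$. The leaf $O_\beta\times\{\beta\}$ is then given by $m=0$, $\zeta=\zeta(x,\beta)$. Take $h_\beta(z)=|m(z,\beta)|^2+|\zeta(z,\beta)-\zeta(x,\beta)|^2$. Both $h_\beta$ and $|C_\beta|^2$ are comparable to $\dist(z,O_\beta)^2$.
\end{proof}

\subsection{Step 2. Blow-ups at a point of the spectrum.}

Fix $\lambda_0\in\Lambda$. Put $\eps=\lambda_0-\lambda$, $\OO=\R[[\eps]]$ and $\KK=\R((\eps))$. A \emph{family} is a formal Poisson tensor $\pi(w,\eps)$ in variables $w$, with entries in $\R[[w,\eps]]$, where $\eps$ is a parameter. It is also a formal Poisson structure over the field $\KK$. The splitting theorem holds for formal series over any field of characteristic zero. So $\pi$ has a \emph{leaf} over $\KK$: the unique formal submanifold through the origin, of dimension $\rank_\KK\pi(0,\eps)$, to which all Hamiltonian fields are tangent.

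Attach to a family the following data:
\begin{itemize}
\item the Lie algebra $\g=\Ker\pi(0,0)$, with the cocycle $A=\partial_\eps\pi(0,0)|_\g$;
\item the space $K$ of values $\xi(0)$ of those vectors $\xi(\eps)$ over $\OO$ for which $\pi(0,\eps)\xi(\eps)=0$;
\item the largest $\kappa$ such that $\eps^\kappa$ occurs in the Smith normal form of $\pi(0,\eps)$ over $\OO$ (with $\kappa=0$ for the zero matrix).
\end{itemize}
Differentiating $\pi(0,\eps)\xi(\eps)=0$ shows that $K\subset\Ker A$. The data are invariant under $\eps$-dependent changes of coordinates which fix the origin. We use two operations.

\emph{Splitting.} There are coordinates $p,q,y\in\R[[w,\eps]]$, vanishing at $w=0$, in which
\[
\pi=\sum\partial_{p_i}\wedge\partial_{q_i}+\sigma(y,\eps),\qquad\sigma(0,0)=0 .
\]
To get them, apply the splitting theorem in the variables $(w,\eps)$, take the Casimir function $\eps$ as one of the transverse coordinates, and subtract from the other coordinates their values at $w=0$. The \emph{transverse family} $\sigma$ has the same data as $\pi$. The leaf of $\pi$ is the product of the $(p,q)$-space and the leaf of $\sigma$.

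\emph{Blow-up.} If $\sigma(0,0)=0$ and $\kappa\ge1$, put $\tilde\sigma(w,\eps)=\eps^{-1}\sigma(\eps w,\eps)$. This is a family. Over $\KK$ it is the bracket $\eps\sigma$ written in the coordinates $w=y/\eps$, so it has the same leaf and the same Casimir functions as $\sigma$. At $\eps=0$ it is the affine bracket of $(\g,A)$. Hence its Lie algebra is $\Ker A$. Since $\tilde\sigma(0,\eps)=\sigma(0,\eps)/\eps$, the space $K$ is unchanged and $\kappa$ decreases by one.

Let $\pi_0$ be the Taylor series of $P_\lambda=P_{\lambda_0}+\eps P_\infty$ in the variables $w_0=z$. Its data are $\g_{\lambda_0}$, $A_{\lambda_0}$, $K_{\lambda_0}$ and a number $\kappa\le k$, which we now fix. Define recursively $\sigma_j(y_j,\eps)$ as the transverse family of $\pi_j(w_j,\eps)$, and $\pi_{j+1}$ as the blow-up of $\sigma_j$, so that
\begin{equation}\label{tower}
y_j\in\R[[w_j,\eps]],\qquad y_j(0,\eps)=0,\qquad w_{j+1}=y_j/\eps .
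\end{equation}
We stop at $j=\kappa$. Each $w_j$ is a series in $z$ over $\KK$ without constant term. If $(\g^j,A^j)$ is the pair attached to $\pi_j$, then $\g^{j+1}=\Ker A^j$.

\subsection{Step 3. Positive functions on the blow-ups.}

The next lemma starts from the standard formal Levi decomposition argument \cite{Wade}.

\begin{lemma}\label{levi}
Let $\sigma$ be a family with $\sigma(0,0)=0$. Suppose that $\g=K+\s$ for a compact semisimple subalgebra $\s$. Then:
\begin{enumerate}
\item[(a)] $O(\g,A)$ lies on an ellipsoid.
\item[(b)] There is $f\in\R[[y,\eps]]$ which vanishes on the leaf of $\sigma$, and such that $f(y,0)$ is the sum of the squares of a system of formal coordinates. If $\sigma$ has constant rank over $\KK$, then $f$ is a Casimir function.
\item[(c)] $\Ker A=K+\s'$ for a compact semisimple subalgebra $\s'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For the affine bracket, the Hamiltonian fields of elements of $\s$ generate an affine action of a compact group on $\g^*$. Since $\g=\Ker A+\s$, they span the tangent space of $O(\g,A)$ at the origin. So $O(\g,A)$ is the germ of an orbit. The action has a fixed point and preserves a Euclidean metric, which proves the claim.

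(b) The maximal ideal $\mathfrak m\subset\R[[y,\eps]]$ satisfies $\{\mathfrak m^i,\mathfrak m^j\}\subset\mathfrak m^{i+j-1}$. So the Lie algebra homomorphisms $\mathfrak m/\mathfrak m^2\to\g$ and $\mathfrak m/\mathfrak m^{i+1}\to\mathfrak m/\mathfrak m^i$, $i\ge2$, have abelian kernels. By Whitehead's lemma the inclusion $\s\subset\g$ lifts, step by step, to a homomorphism $\s\to\mathfrak m$, $a\mapsto H_a$. By complete reducibility, again applied step by step, there is an $\s$-invariant subspace $V$ with $\mathfrak m=V\oplus\R\eps\oplus\mathfrak m^2$. Let $e_i$ be an orthonormal basis of $V$ for an invariant inner product, and put
\[
f=\sum e_i(y,\eps)^2-\sum e_i(0,\eps)^2 .
\]
Then $\{H_a,f\}=0$, $f(0,\eps)=0$, and the $e_i(y,0)$ are formal coordinates.

Since $K+\s=\g$, reduction modulo $\eps$ shows that
\begin{equation}\label{span}
\Ker\sigma(0,\eps)\text{ and the covectors }\dd H_a(0,\eps)\text{ span the cotangent space over }\KK .
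\end{equation}
So the Hamiltonian fields of the $H_a$ span the tangent space of the leaf at the origin. They therefore generate all formal vector fields on the leaf, and $f$ vanishes on it. If the rank is constant, they generate all Hamiltonian fields, and $f$ is a Casimir function.

(c) Extend $a\mapsto H_a$ linearly over $\KK$. Using the Killing form, define $\mu\in\s\otimes\KK$ by $\langle\mu,a\rangle=H_a(0,\eps)$. Then
\[
\sigma(0,\eps)(\dd H_a,\dd H_b)=\langle\mu,[a,b]\rangle .
\]
By (\ref{span}), $\dd H_a(0,\eps)\in\Ker\sigma(0,\eps)$ whenever $[\mu,a]=0$.

The Killing form has no isotropic vectors over $\KK$, as one sees from leading coefficients. So $\s\otimes\KK$ has no non-zero nilpotent elements. Thus $\mu$ is semisimple and lies in a Cartan subalgebra $\mathfrak c\subset\s\otimes\KK$. The reduction of $\mathfrak c\cap(\s\otimes\OO)$ modulo $\eps$ is an abelian subalgebra $\ft\subset\s$ of dimension $\rank\s$, and $\ft\subset K$ by the previous paragraph.

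Now $\mathfrak k=\s\cap\Ker A$ is a compact Lie algebra in which $\ft$ is maximal abelian. By (\ref{cpt}), $\Ker A=K+\mathfrak k=K+[\mathfrak k,\mathfrak k]$.
\end{proof}

\begin{lemma}\label{F}
There are series $F_j\in\R[[w_j,\eps]]$, $1\le j\le\kappa$, with $F_j(0,\eps)=0$, and an integer $D\ge1$, such that:
\begin{enumerate}
\item[(a)] As a series in $z$ over $\KK$, $F_j$ lies in the ideal generated by the components of $C_\lambda$. If $x$ has maximal rank, $F_j$ is a power series over $\KK$ in these components.
\item[(b)] For every non-zero real polynomial curve $c(\tau)$ of degree at most $j$ with $c(0)=0$, the series $F_j(c(\tau),0)$ has a non-zero term of degree at most $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Condition 3, Lemma \ref{levi} applies to $\sigma_1$. By its part (c), it applies to all of $\sigma_1,\dots,\sigma_\kappa$. Let $f_j$ be given by its part (b), and put $F_j=f_j(y_j(w_j,\eps),\eps)$.

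By Step 2, $F_j$ vanishes on the leaf of $\pi_0$. If $x$ has maximal rank, then $\pi_0$ and all $\sigma_j$ have constant rank over $\KK$, so $F_j$ is a Casimir function of $\pi_0$. The properties of $C_\lambda$ from Step 1 are identities between Taylor coefficients which are rational in $\lambda$, so they remain true over $\KK$. Thus, in the formal coordinates $(z',C_\lambda)$, the leaf of $\pi_0$ is $C_\lambda=0$. In the case of maximal rank, the Casimir functions are the series in $C_\lambda$ alone. This proves (a).

Suppose that $F_j(c(\tau),0)=0$. A sum of squares of real series vanishes only if each series does, so $y_j(c(\tau),0)=0$. This means that $c$ lies, formally and hence analytically, in the leaf $O(\g^{j-1},A^{j-1})$ of $\pi_j(\cdot,0)$. For $j=1$ the curve is a line, contrary to Condition 2. For $j\ge2$ the leaf lies on an ellipsoid, which contains no non-constant polynomial curve. So $F_j(c(\tau),0)\ne0$.

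The Taylor coefficients of $F_j(c(\tau),0)$ are polynomials in the finitely many coefficients of $c$. By Hilbert's basis theorem, finitely many of them generate the same ideal as all of them. This gives a bound $D$ independent of $c$.
\end{proof}

Choose one $D\ge1$ which serves for all $\lambda_0\in\Lambda$, and put $N=D(k+1)$.

\subsection{Step 4. Arcs with equal values of $C_\lambda$.}

\begin{lemma}\label{arcs}
Let $\gamma,\delta\in\R[[s]]^n$, where $\gamma=s^mu+O(s^{m+1})$ with $m\geq1$, and $\delta=O(s^{km+1})$. If $x$ does not have maximal rank, assume that $\delta=0$. Suppose that
\begin{equation}\label{cong}
C_\lambda(\gamma)\equiv C_\lambda(\delta)\pmod{s^{Nm+1}}
\end{equation}
identically in $\lambda$. Then $u\in T(x)$.
\end{lemma}

\begin{proof}
The coefficient of $s^m$ in (\ref{cong}) shows that $u$ lies in the image of $P_\lambda(x)$ over the field $\R(\lambda)$. So $u$ annihilates $W$. It remains to show that $u$ annihilates the Jordan blocks.

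Fix $\lambda_0\in\Lambda$ and put $e=km+1$. Let $R_j\subset\KK[[s]]$ be the set of series all of whose monomials $s^i\eps^{-l}$ satisfy $el\le ji$. This is a ring which contains $R_0=\R[[s,\eps]]$ and is closed in the $s$-adic topology. We claim that
\begin{equation}\label{slope}
w_j(\gamma)\text{ and }w_j(\delta)\text{ have components in }R_j,\qquad 0\le j\le\kappa .
\end{equation}
This is clear for $j=0$. Assume it for $j-1$. By (\ref{tower}), every monomial $s^i\eps^{-l}$ of $w_j(\gamma)$ or $w_j(\delta)$ satisfies
\[
i\ge1,\qquad e(l-1)\le(j-1)i .
\]
Call such a monomial \emph{bad} if $el>ji$. For a bad monomial these inequalities give $i<e$ and $1\le l\le j$. Since $w_j(\delta)$ is divisible by $s^e$, it has no bad monomials.

Suppose that $w_j(\gamma)$ has some. There are finitely many. Let $\omega$ be the least value of $i/l$ among them, so that $0<\omega<e/j$. Give $s$ the weight $1$ and $\eps$ the weight $\omega$. The bad monomials have non-negative weight, and all other monomials of $w_j(\gamma)$ and $w_j(\delta)$ have positive weight. The part of $w_j(\gamma)$ of weight zero is $c(\tau)$, where $\tau=s^\omega/\eps$ and $c$ is a non-zero real polynomial curve of degree at most $j$ with $c(0)=0$.

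Hence the part of $F_j(w_j(\gamma),\eps)$ of weight zero is $F_j(c(\tau),0)$, while $F_j(w_j(\delta),\eps)$ has no terms of weight zero. By Lemma \ref{F}(b), the two series differ in a term whose degree in $s$ is at most $\omega D<eD\le Nm$. But by Lemma \ref{F}(a) and (\ref{cong}), they agree modulo $s^{Nm+1}$. This contradiction proves (\ref{slope}).

Let $u_j$ be the coefficient of $s^m$ in $w_j(\gamma)$. Then $u_0=u$ and
\[
\dd y_j(u_j)=\eps u_{j+1},
\]
where the differential is taken at $w_j=0$. Since $jm<e$, (\ref{slope}) shows that $u_j$ has entries in $\OO$. By induction on $j$, the vector $u_j$ lies in the image of $\pi_j(0,\eps)$ over $\KK$.

We now show, by descending induction, that $u_j$ lies in the image of $\pi_j(0,\eps)$ over $\OO$. For $j=\kappa$ this holds because the Smith normal form of $\pi_\kappa(0,\eps)$ contains only zeros and ones. If $u_{j+1}=\pi_{j+1}(0,\eps)\xi$ with $\xi$ over $\OO$, then $\dd y_j(u_j)=\sigma_j(0,\eps)\xi$. The $(p,q)$-components of $u_j$ lie in $\OO$, and the $(p,q)$-block of $\pi_j$ is invertible over $\OO$. This gives the assertion for $j$.

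For $j=0$ we obtain $u=P_\lambda(x)\xi$, where $\xi$ is a power series in $\lambda-\lambda_0$. Let $u^J$ and $P^J_\lambda$ be the restrictions of $u$ and $P_\lambda(x)$ to the sum of the Jordan blocks. We have shown that the rational function $(P^J_\lambda)^{-1}u^J$ has no pole at any $\lambda_0\in\Lambda$. It has no other poles, and it vanishes at infinity because $\infty\notin\Lambda$. Hence $u^J=0$.
\end{proof}

\subsection{Step 5. From arcs to inequalities.}

Let $E\subset\R^n$ be a linear complement of $T(x)$.

\begin{lemma}\label{ineq}
Let $S\subset\R$ be an infinite set on which $\Delta\neq0$. There are $\alpha_1,\dots,\alpha_r\in S$ and $\theta>0$ such that, for $z\in E$ with $|z|\le\theta$,
\begin{equation}\label{loj}
\max_i|C_{\alpha_i}(z)-C_{\alpha_i}(z^0)|\ge\theta|z|^N
\end{equation}
holds with $z^0=0$. If $x$ has maximal rank, it holds for all $z^0$ with $|z^0|\le\theta|z|^k$.
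\end{lemma}

\begin{proof}
Let $C^N_\alpha$ be the Taylor polynomial of $C_\alpha$ of degree $N$. These polynomial maps lie in a finite-dimensional space. Choose $\alpha_i\in S$ such that the $C^N_{\alpha_i}$ have the same real span as all $C^N_\alpha$, $\alpha\in S$. The Taylor remainders at $z$ and $z^0$ are $O(|z|^{N+1})$, so it suffices to prove (\ref{loj}) with $C^N$ in place of $C$.

Suppose that this fails for every $\theta>0$. The triples $(\theta,z,z^0)$ which satisfy the assumptions and violate the inequality form a semialgebraic set. On this set $z\ne0$, and its closure contains the origin. By the curve selection lemma \cite{BCR}, there is an analytic arc $(\theta(s),\gamma(s),\delta(s))$ which starts at the origin and lies in the set for small $s>0$.

Write $\gamma=s^mu+\dots$ with $0\ne u\in E$. Since $\theta(s)=O(s)$, we have $\delta=O(s^{km+1})$ and
\[
C^N_\alpha(\gamma)-C^N_\alpha(\delta)=O(s^{Nm+1})
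\]
for $\alpha=\alpha_i$. By linearity this holds for all $\alpha\in S$. Since $S$ is infinite and the coefficients are rational in $\alpha$, it holds identically. Terms of degree greater than $N$ contribute only $O(s^{Nm+1})$, so (\ref{cong}) is satisfied. Lemma \ref{arcs} gives $u\in T(x)\cap E=0$, a contradiction.
\end{proof}

\subsection{Step 6. Completion of the proof.}

\begin{proof}[Proof of Theorem \ref{main}]
Since $x$ is regular, $E=\R^n$. Let $S$ be the interval given by Lemma \ref{cas}, without the zeros of $\Delta$ and the finitely many values for which $v$ is not Hamiltonian. Take $\alpha_i$ from Lemma \ref{ineq}. Then $h=\sum h_{\alpha_i}$ is a first integral of $v$ near $x$, and
\[
c_1|z|^{2N}\le h(z)\le c_2|z|^2,\qquad c_1,c_2>0 .
\]
So trajectories starting close to $x$ stay in a small ball for all time and satisfy (\ref{holder}). In particular, $v(x)=0$.

If $x$ has maximal rank, the $C_{\alpha_i}$ are first integrals themselves. For $z=z(t)\ne0$ and $z^0=z(0)$ the left-hand side of (\ref{loj}) is then zero. Hence $|z(0)|>\theta|z(t)|^k$, as required.
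\end{proof}

\begin{proof}[Proof of Theorem \ref{tori}]
Let $y\in Y$. Since $y$ has maximal rank, there are fields $Z_1,\dots,Z_d$ whose values at $y$ form a basis of $T(y)$, each of the form $P_\infty\dd\phi$ for a local Casimir function $\phi$ of some $P_\beta$, $\beta\in\R\setminus\Lambda(y)$. Near $y$ they are tangent to $Y$. If $z$ ranges over a transversal to $Y$ at $y$, the map
\[
(a,z)\mapsto\exp(a_1Z_1)\cdots\exp(a_dZ_d)\,z
\]
is a chart in which $Y$ is given by $z=y$. Cover $Y$ by finitely many such charts, one of which uses the transversal $E$ at $x$.

Within a chart, changing $a$ changes the distance to $Y$ by a bounded factor. Since $Y$ is compact and connected, a bounded number of such moves takes any point $z$ near $Y$ to a point $\psi(z)\in E$ with $|\psi(z)|\asymp\dist(z,Y)$. Let $G_\alpha$ be the collection of Casimir functions of $P_\alpha$ given in the theorem. By (\ref{rec}), $G_\alpha(\psi(z))=G_\alpha(z)$ for $z$ close to $Y$, except for finitely many $\alpha$. Discard these values, the zeros of $\Delta$, and the values for which the given field is not Hamiltonian. Apply Lemma \ref{ineq} to the remaining infinite set.

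Near $x$, the maps $G_{\alpha_i}$ and $C_{\alpha_i}$ differ by a diffeomorphism of the target. So the first integral $\sum|G_{\alpha_i}-G_{\alpha_i}(x)|^2$ vanishes on $Y$, and by (\ref{loj}) it is positive at all other points near $Y$. Hence $Y$ is stable. Along a nearby trajectory, $C_{\alpha_i}(\psi(z(t)))=C_{\alpha_i}(\psi(z(0)))$. As before, (\ref{loj}) gives $|\psi(z(0))|\ge\theta|\psi(z(t))|^k$, which is the required estimate.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bol} A.V. Bolsinov. Compatible Poisson brackets on Lie algebras and completeness of families of functions in involution. \emph{Math. USSR-Izv.} 38 (1992).

\bibitem{BO} A.V. Bolsinov, A.A. Oshemkov. Bi-Hamiltonian structures and singularities of integrable systems. \emph{Regul. Chaotic Dyn.} 14 (2009).

\bibitem{SBS} A. Bolsinov, A. Izosimov. Singularities of bi-Hamiltonian systems. \emph{Comm. Math. Phys.} 331 (2014). arXiv:1203.3419.

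\bibitem{JGP} A. Izosimov. Stability in bi-Hamiltonian systems and multidimensional rigid body. \emph{J. Geom. Phys.} 62 (2012). arXiv:1311.4197.

\bibitem{MBR} A. Izosimov. Stability of relative equilibria of multidimensional rigid body. \emph{Nonlinearity} 27 (2014). arXiv:1203.3985.

\bibitem{LM} L.M. Lerman, A.P. Markova. On stability at the Hamiltonian Hopf bifurcation. \emph{Regul. Chaotic Dyn.} 14 (2009).

\bibitem{AS} A. Izosimov. Algebraic geometry and stability for integrable systems. \emph{Physica D} 291 (2015). arXiv:1309.7659.

\bibitem{Th} R.C. Thompson. Pencils of complex and real symmetric and skew matrices. \emph{Linear Algebra Appl.} 147 (1991).

\bibitem{RS} A.G. Reyman, M.A. Semenov-Tian-Shansky. Compatible Poisson structures for Lax equations: an $r$-matrix approach. \emph{Phys. Lett. A} 130 (1988).

\bibitem{PRW} G.W. Patrick, M. Roberts, C. Wulff. Stability of Poisson equilibria and Hamiltonian relative equilibria by energy methods. \emph{Arch. Ration. Mech. Anal.} 174 (2004). arXiv:math/0201239.

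\bibitem{W} A. Weinstein. The local structure of Poisson manifolds. \emph{J. Differential Geom.} 18 (1983).

\bibitem{MZ} P. Monnier, N.T. Zung. Levi decomposition for smooth Poisson structures. \emph{J. Differential Geom.} 68 (2004). arXiv:math/0209004.

\bibitem{Wade} A. Wade. Normalisation formelle de structures de Poisson. \emph{C. R. Acad. Sci. Paris S\'er. I} 324 (1997).

\bibitem{BCR} J. Bochnak, M. Coste, M.-F. Roy. \emph{Real Algebraic Geometry}. Springer, 1998.

\end{thebibliography}
\end{document}
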